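\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\head}[1]{\medskip\textbf{#1}\hspace{0.5em}}
\newcommand{\proof}{\textbf{\emph{Proof.}}\hspace{0.7em}}
\newcommand{\eproof}{\ $\blacksquare$}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ai}{\operatorname{a-ind}}
\newcommand{\ti}{\operatorname{t-ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sco}[1]{\langle #1\rangle}

\title{The index of self-adjoint boundary problems of order one\\ on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{\emph{Contents}}\\[6pt]
\begin{tabular}{rl}
1.& Introduction\\
2.& Ellipticity at the corners\\
3.& Families, symmetries, and the analytical index\\
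4.& Model operators and the topological index\\
5.& The index theorem\\
6.& Masses\\
7.& Surfaces with corners\\
 & References
\end{tabular}
\end{center}

\section{Introduction}

\head{Self-adjoint boundary problems.}
Let $P$ be a formally self-adjoint elliptic operator of order $1$ in a Hermitian bundle $E$ over a compact manifold $X$ with smooth boundary. Let $N$ be a lagrangian subbundle of $E|\partial X$ satisfying the Shapiro--Lopatinskii condition. Requiring the boundary values to lie in $N$ turns $P$ into a self-adjoint Fredholm operator, and a family of such problems over a compact space $Z$ has an analytical index in $K^1(Z)$. Ivanov defined a topological index in terms of $N$ and the symbol $\sigma$ of $P$, and proved that the two indices agree \cite[Theorem 10.3]{Iv}. His theorem is the self-adjoint counterpart of the theorem of Atiyah and Bott \cite{AB}, and extends the theorem of Atiyah, Patodi, and Singer \cite{APS} for closed manifolds. It was preceded by results of Prokhorova \cite{P} on surfaces, and of Katsnelson--Nazaikinskii \cite{KN} and Gorokhovsky--Lesch \cite{GL} on Dirac operators.

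This paper removes the assumption that the boundary is smooth. The manifold may have corners of any codimension. Each face carries its own boundary condition, and these conditions need not match at the corners. The domain of the operator need not be contained in $H^1$. We also allow a compact group of symmetries, a Real structure, and an action of a Clifford algebra. So the theorem covers the equivariant and the mod $2$ indices, which are not treated in \cite{Iv} even for smooth boundaries.

\head{Ellipticity at the corners.}
Freezing the coefficients at a corner point $x$ gives an operator $P_x$ on the tangent cone of $X$. Let $\rho_x$ be the distance to the corners of this cone. Our only assumption at $x$ is the inequality
\[
\|\rho_x^{-1/2}u\|\le C\,\|\rho_x^{1/2}P_xu\|
\]
for test sections $u$ satisfying the frozen boundary conditions. It is the Shapiro--Lopatinskii condition for a corner. By Theorem 2.2 it is necessary and sufficient for the Fredholm property in the corresponding weighted space, and it selects a self-adjoint realization with compact resolvent. It holds whenever the problem is self-adjoint on $H^1$.

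\head{The index theorem.}
For a smooth boundary the topological index is defined in \cite{Iv} by deforming $\sigma$ to a normal form determined by $N$. At a corner different faces call for different normal forms. We use instead the operators $P_x$, acting on translates of the tangent cones and confined by a linear potential. They depend only on $\sigma$ and $N$, and define a class $[\sigma,N]$ in the compactly supported $K$-theory of $TX^\circ$, where $X^\circ$ is the interior of $X$. The topological index is the Atiyah--Singer direct image of this class. The main result, Theorem 5.1, is the equality
\[
\ai(P,N)=\ti(\sigma,N).
\]
The only index theorem used in its proof is the Bott periodicity.

\head{Explicit formulas.}
In three cases the answer is reduced to finite-dimensional data. If the boundary is smooth, $[\sigma,N]$ is given by a normal form respecting the symmetries, and without symmetries it is Ivanov's class. So Theorem 5.1 contains his theorem. See Theorem 6.2. For Dirac-like problems, such as those with infinite mass conditions, the corner condition holds automatically in every dimension, and $[\sigma,N]$ is represented by the symbol with a mass term added. See Theorem 6.3.

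On oriented surfaces we compute the $K^1$-index of \emph{every} elliptic problem for a differential operator. Each corner is replaced by an arc carrying an explicit path of Hermitian forms. The corner condition says that these forms are non-degenerate, and the index is the direct image of the negative subbundle over the completed boundary curve. This is Theorem 7.3, an extension of Prokhorova's formula \cite{P}. The corners cannot be ignored: by Corollary 7.4 every element of $K^1(Z)$ is the index of a family which is homotopic to a constant one through problems elliptic in the interior and on the faces.

For general corners in dimension at least $3$ we do not obtain a finite-dimensional formula, and the model operators remain in the answer. As in Ivanov's theorem, the order is $1$ and the boundary conditions are subbundles.

\head{Earlier work on corners.}
Weighted spaces and model problems on cones go back to Kondrat'ev \cite{Ko}. Distinguished self-adjoint realizations of planar Dirac operators at corners were found by Le Treust--Ourmi\`eres-Bonafos \cite{LO} and Pizzichillo--Van Den Bosch \cite{PV}. See \cite{BKMP} for recent work on the MIT bag condition in non-smooth domains. Wang, Xie, and Yu \cite{WXY} compute the index of particular twisted Dirac operators on polyhedral manifolds under conditions on the dihedral angles. Index theorems with operator-valued symbols are known for pseudo-differential operators on singular spaces \cite{DLN,NSS}. Filling in a jump of a symbol by an arc is familiar from the Gohberg--Krupnik theory \cite{GK}.

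\head{The sources of the method.}
The proof combines Witten's localization \cite{W} with a rescaling in the spirit of Connes' tangent groupoid \cite{Co}, which was applied to smooth boundary problems in \cite{ANS}. The rotation in Section 6 is the one from Atiyah's proof of the Bott periodicity \cite{A}, and the harmonic oscillator plays the same role as in Kasparov's Dirac--dual Dirac method \cite{K}. The symmetric use of the weights $\rho^{1/2}$ is modeled on the theory of Dirac--Coulomb operators \cite{Ne}.

\section{Ellipticity at the corners}

\head{Manifolds with corners.}
Let $\widehat X\subset\R^m$ be an $n$-dimensional submanifold without boundary. We use the induced metric to identify vectors and covectors. Let $f_k$ be finitely many smooth functions on $\widehat X$ such that
\[
X=\{f_k\ge0\ \text{ for all }k\}
\]
is compact, and at each $x\in X$ the differentials of the functions vanishing at $x$ are independent. Every compact manifold with corners having embedded faces admits such a presentation.

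The \emph{faces} are $Y_k=X\cap\{f_k=0\}$, with inward unit normals $\nu_k$. The \emph{corner set} $S$ is the union of the intersections $Y_k\cap Y_l$, $k\ne l$. Let $\rho=\min(1,\operatorname{dist}(\cdot,S))$, so that $\rho=1$ if $S$ is empty. The \emph{tangent cone} $C_x\subset T_xX$ is defined by the inequalities $df_k\ge0$ for those $k$ with $f_k(x)=0$. For $x\in S$ let $\rho_x$ be the distance to the corner set of $C_x$.

\head{Operators.}
Let $E$ be a Hermitian bundle over $\widehat X$. We consider formally self-adjoint operators $P=P_0+P'$ on $X$. Here $P_0$ is a differential operator of order $1$ with coefficients smooth on $\widehat X$. The operator $P'$ is the sum of a classical pseudo-differential operator of order $1$ on $X^\circ$ and a smooth family of such operators on the slices of a collar of $\partial X\smallsetminus S$, both with compactly supported kernels. Thus $P$ is differential near $S$. For $S=\varnothing$ this includes the H\"ormander class used in \cite{Iv}.

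Let $\sigma$ be the principal symbol, and let $P_x=\sigma_x(D)$, where $D=-i\partial/\partial y$, $y\in T_xX$. For $H^1$-sections we have the Green formula
\[
\sco{Pu,u'}-\sco{u,Pu'}=\sum\nolimits_k\int_{Y_k}\sco{i\sigma(\nu_k)u,u'}.\tag{2.1}
\]
Commutators with functions $\chi$ will be estimated by the following two facts. Pointwise, $|[P_0,\chi]u|\le C|\nabla\chi||u|$. By Calder\'on's commutator theorem \cite[Section 3.6]{T}, the $L^2$-norm of $[P',\chi]$ is at most a constant times the Lipschitz norm of $\chi$ on a fixed compact subset of $X\smallsetminus S$.

\head{Boundary conditions.}
A \emph{boundary condition} $N$ is a collection of smooth subbundles $N_k\subset E|Y_k$, lagrangian for the forms $\sco{\sigma(\nu_k)\,\cdot\,,\cdot}$. A \emph{test section} is an $H^1$-section with compact support disjoint from the corner set and with boundary values in $N_k$ on each $Y_k$. Test sections on $C_x$ are defined in the same way, using the constant subspaces $N_k(x)$. The problem $P,N$ is \emph{elliptic} if the following conditions hold.

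(E1) $\sigma(\xi)$ is invertible for $\xi\ne0$.

(E2) For every $x\in Y_k$ and non-zero $\xi\in T_xY_k$ the space $N_k(x)$ is complementary to the space of initial values of the solutions of $(\sigma_x(\nu_k)D_t+\sigma_x(\xi))u=0$ decaying as $t\to+\infty$.

(E3) For every $x\in S$ there is $C$ such that $\|\rho_x^{-1/2}u\|\le C\|\rho_x^{1/2}P_xu\|$ for all test sections $u$ on $C_x$.

In this section (E1) and (E2) are always assumed. We use two facts from the local theory for smooth boundaries \cite[Section 20.1]{H}, \cite{LP}. First, $\|\nabla u\|\le C(\|Pu\|+\|u\|)$ for test sections whose support meets at most one face. The constant is uniform up to $S$ because (E2) holds on the closed faces. Second, if the support of $u\in L^2$ is disjoint from $S$ and $\varphi\mapsto\sco{u,P\varphi}$ is $L^2$-bounded on test sections, then $u$ is a test section.

\head{Separating the faces.}
For $k\ne l$ we have $f_k+f_l\ge c\rho$ on $X$. So for a function $\chi$ equal to $1$ near $0$ and having small support, the functions $\chi_k=\chi(f_k/\rho)$ have disjoint supports in $X\smallsetminus S$. Also, $\chi_k=1$ near $Y_k\smallsetminus S$ and $|\nabla\chi_k|\le C/\rho$.

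\head{2.1. Lemma.}
\emph{For test sections $u$,}
\begin{gather*}
\|\nabla u\|\le C\bigl(\|Pu\|+\|\rho^{-1}u\|\bigr),\tag{2.2}\\
\|\rho^{1/2}\nabla u\|\le C\bigl(\|\rho^{1/2}Pu\|+\|\rho^{-1/2}u\|\bigr).\tag{2.3}
\end{gather*}

\proof
Applying the estimate for one face to $\chi_ku$ and to $(1-\sum\chi_k)u$ gives (2.2). Applying (2.2) to $\rho^{1/2}u$ gives (2.3).\eproof

The same argument, followed by a dilation, proves (2.3) for $P_x$ and $\rho_x$ on $C_x$.

\head{The weighted space.}
Let $V$ be the space of sections which are locally $H^1$ on $X\smallsetminus S$, satisfy the boundary conditions, and have finite norm
\[
\|u\|_V^2=\|\rho^{-1/2}u\|^2+\|\rho^{1/2}\nabla u\|^2 .
\]
Fix a smooth function $\theta$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and let $\theta_h=\theta(\rho/h)$. Then $(1-\theta_h)u\to u$ in $V$ as $h\to0$, so test sections are dense in $V$. Hence the form $\sco{Pu,u'}=\sco{\rho^{1/2}Pu,\rho^{-1/2}u'}$ is Hermitian on $V$ by (2.1). The inclusion $V\to L^2$ is compact by Rellich's lemma and the inequality $\int_{\rho<h}|u|^2\le h\|u\|_V^2$.

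\head{2.2. Theorem.}
\emph{The condition} (E3) \emph{is equivalent to the estimate}
\[
\|u\|_V\le C\bigl(\|\rho^{1/2}Pu\|+\|u\|\bigr),\qquad u\in V,\tag{2.4}
\]
\emph{and also to the Fredholm property of $\rho^{1/2}P\colon V\to L^2$. If it holds, then $\rho^{1/2}(P\pm i)\colon V\to L^2$ are isomorphisms, and the restriction $A$ of $P$ to $\{u\in V\mid Pu\in L^2\}$ is self-adjoint and has compact resolvent.}

\proof
Near $x\in S$ trivialize $E$ and choose coordinates $y\in T_xX$ in which the functions $f_k$ vanishing at $x$ are linear. Then $X$ is locally equal to $C_x$, and $\rho$ is comparable to $\rho_x$. Choose smooth matrix functions $g_k$ such that $g_k(0)=1$ and $g_k(y)N_k(x)=N_k(y)$ on $Y_k$, and let
\[
g=1+\sum\nolimits_k\chi_k\,(g_k-1).\tag{2.5}
\]
Then $|g-1|+\rho|\nabla g|\le C|y|$. For supports in a small ball $|y|\le\delta$, multiplication by $g$ is a bijection from test sections on $C_x$ to test sections on $X$, changes $\|\cdot\|_V$ by a bounded factor, and satisfies
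\[
\|\rho^{1/2}(Pgu-P_xu)\|\le C\delta\,\|u\|_V .
\]
So (E3) and (2.3) imply (2.4) for sections supported near $x$. Away from $S$ the estimate (2.4) follows from (2.2), and a smooth partition of unity proves it in general. Conversely, let $u$ be a test section on $C_x$ and let $u_\delta(y)=\delta^{(1-n)/2}u(y/\delta)$. The weighted norms of $u_\delta$, $\nabla u_\delta$, $P_xu_\delta$ on $C_x$ do not depend on $\delta$, and $\|u_\delta\|\to0$. Applying (2.4) to $gu_\delta$ and letting $\delta\to0$ gives (E3).

The operator $B=\rho^{1/2}P\rho^{1/2}$ with the domain $\rho^{-1/2}V$ is symmetric. Let $w$ belong to the domain of $B^*$ and let $u=\rho^{1/2}w$. Then $\sco{u,P\varphi}=\sco{\rho^{-1/2}B^*w,\varphi}$ for test sections $\varphi$. Hence $(1-\theta_h)u$ are test sections, and by (2.3) they are bounded in $V$. So $u\in V$ and $B$ is self-adjoint. Since $V\to L^2$ is compact, (2.4) holds if and only if $B$ has finite-dimensional kernel and closed range. For a self-adjoint operator this is the Fredholm property, and the index is then $0$.

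In this case $\rho^{1/2}(P\pm i)$ are Fredholm of index $0$, being compact perturbations of $\rho^{1/2}P$. They are injective because $\sco{Pu,u}$ is real. So they are isomorphisms, and $A\pm i$ are surjective with compact inverses. Since $A$ is symmetric, it is self-adjoint.\eproof

\head{2.3. Lemma.}
\emph{Suppose that the problem is elliptic, and let $\rho_h=\min(1,\rho/h)$. For all small $h>0$ and all $u$ in the domain of $A$,}
\[
\|\rho_h^{-1/2}u\|+\|\rho_h^{1/2}h\nabla u\|\le C\bigl(\|hPu\|+\|u\|\bigr),\tag{2.6}
\]
\emph{where $C$ does not depend on $h$.}

\proof
The operators $h[P,\theta_h]$ are uniformly bounded. Both $\theta_hu$ and $P\theta_hu$ are supported where $\rho\le h$, and there $\rho_h=\rho/h$. So (2.4) for $\theta_hu$, multiplied by $h^{1/2}$, gives the required bound for $\theta_hu$. On the support of the test section $(1-\theta_h)u$ we have $\rho\ge h/2$, and the bound follows from (2.2) multiplied by $h$.\eproof

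\head{Problems regular in $H^1$.}
Let $d$ be the distance to a finite union of subspaces of codimension $2$ in $\R^n$. The Kato--Herbst inequality in the plane \cite{He} implies that
\[
\|d^{-1/2}u\|\le C\,\||D|^{1/2}u\|.\tag{2.7}
\]

\head{2.4. Proposition.}
\emph{If the restriction $A'$ of $P$ to the $H^1$-sections satisfying the boundary conditions is self-adjoint, then} (E3) \emph{holds and $A=A'$.}

\proof
By interpolation $(1+|A'|)^{-1/2}$ maps $L^2$ to $H^{1/2}$. So $K=\rho^{-1/2}(1+|A'|)^{-1/2}$ is bounded by (2.7). For a test section $u$ we have
\[
\rho^{-1/2}u=K\,(1+|A'|)(A'-i)^{-1}K^*\,\rho^{1/2}(P-i)u .
\]
Together with (2.3) this gives (2.4). By (2.7) the domain of $A'$ is contained in $V$. So $A'\subset A$, and these self-adjoint operators are equal.\eproof

\head{Other polyhedra.}
For differential operators, re-entrant corners and piecewise smooth coefficients or boundary conditions can be brought into this framework by folding. Suppose that a smooth triangulation is given, with an operator on each $n$-simplex and a lagrangian boundary or transmission condition on each $(n-1)$-simplex. Pass to the barycentric subdivision, imposing continuity across the new walls. Labeling the barycenters by dimension maps every $n$-simplex diffeomorphically onto the standard one. The direct sum of the operators is then a boundary problem on the standard simplex. Our results apply whenever this problem is elliptic, in particular under the assumption of Proposition 2.4.

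\section{Families, symmetries, and the analytical index}

\head{Families.}
From now on all data depend on a parameter $z$ in a compact space $Z$. The manifolds form a locally trivial bundle contained in $Z\times\R^m$, and all data are continuous in the $C^\infty$-topologies. The functions $f_k$ need to be numbered only locally over $Z$. We omit $z$, and write $X$, $TX$, etc.\ also for the total spaces. We assume that $Z$ is metrizable. This is no loss, since a family is described by countably many continuous functions on $Z$, and hence is induced from a metrizable quotient.

\head{Symmetries.}
A compact Lie group $G$ acts on $Z$, orthogonally on $\R^m$, and unitarily on $E$, preserving all data and possibly permuting the faces. Optionally there is a Real structure, i.e.\ a commuting involution of the same kind which is antilinear on $E$. The bundle $E$ is $\mathbf Z/2$-graded and is a graded module over a Clifford algebra $\mathcal C$. The operator $P$ is odd and commutes with $\mathcal C$ in the graded sense, and the $N_k$ are graded submodules. Auxiliary choices are made invariant by averaging. For a locally compact space $W$ with these symmetries let
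\[
\K(W)=KK^G(\mathcal C,C_0(W)),
\]
where the Real theory is used if there is a Real structure \cite{K}.

A problem without symmetries is included by passing to $\left(\begin{smallmatrix}0&P\\P&0\end{smallmatrix}\right)$, with $\mathcal C$ generated by $\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$. Then $\K=K^1$. For $\mathcal C=\C$ we get the usual index of a non-self-adjoint problem. In the Real case we get the eight groups $KR^{\,j}_G$.

\head{Continuous families of operators.}
Let $H_w$, $w\in W$, be a countably generated continuous field of Hilbert spaces, and let $w_j\to w$. A bounded sequence $u_j\in H_{w_j}$ converges \emph{weakly} to $u\in H_w$ if $\sco{u_j,\varphi(w_j)}\to\sco{u,\varphi(w)}$ for all continuous sections $\varphi$. It converges \emph{strongly} if also $\|u_j\|\to\|u\|$. A family of self-adjoint operators $A_w$ is \emph{continuous} if
\[
u_j\to u\ \text{ weakly}\quad\text{implies}\quad (A_{w_j}\pm i)^{-1}u_j\to(A_w\pm i)^{-1}u\ \text{ strongly}.\tag{3.1}
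\]
By the stabilization theorem the field is a direct summand of a constant one. Extend the resolvents by zero. Then (3.1), for a given sequence $w_j$, says exactly that the resolvents converge in norm and the limit is compact.

\head{The index.}
The \emph{support} of a continuous family is the closed set where it is not invertible. Suppose that the support is compact and the family has the symmetries above. Choose a positive continuous function $\varepsilon$ such that $|A_w|\ge\varepsilon(w)$ outside a compact set, and let $b(t)=\max(-1,\min(t,1))$. Then $b(A/\varepsilon)$ is a Kasparov cycle, and its class is the index $\ind A\in\K(W)$.

The index is additive, is invariant under homotopies with compact support, and vanishes for invertible families. If the support lies in an open set $U$, then $\ind A$ is the image of $\ind(A|U)$ under $\K(U)\to\K(W)$. Without symmetries we identify $\K$ with $K^1$ as in \cite{APS}. Then for compact $W$ this is the analytical index of \cite[Section 11]{Iv}. The index of a self-adjoint bundle endomorphism over $W$, invertible over a closed set $W_0$, is the coboundary in $K^1(W,W_0)$ of its positive subbundle over $W_0$; cf.\ \cite[Lemma 4.1]{Iv}.

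\head{The Thom homomorphism.}
For a vector $w$ in a Hermitian space $L$ let
\[
\lambda(w)=w\wedge{}+(w\wedge)^*\colon\Lambda L\to\Lambda L .
\]
This operator is odd, is real-linear in $w$, and $\lambda(w)^2=|w|^2$. We write $A+\lambda(w)$ for $A\,\widehat\otimes\,1+1\,\widehat\otimes\,\lambda(w)$. The tensor product is graded, so the summands anticommute. If $L$ is a Hermitian bundle over $W$, then by the formula for the external product \cite{BJ}
\[
\ind\bigl(A\pm\lambda(w)\bigr)=\operatorname{Th}(\ind A)\in\K(L),\tag{3.2}
\]
where $\operatorname{Th}$ is the Thom homomorphism. The two signs are interchanged by the grading of $\Lambda L$. By the Bott periodicity \cite{A}, \cite[Section 5]{K} the map $\operatorname{Th}\colon\K(Z)\to\K(Z\times\C^m)$ is an isomorphism.

\head{3.1. Lemma.}
\emph{For a family of elliptic problems the operators $A$ form a continuous family, and the constants in} (2.4) \emph{and} (2.6) \emph{can be chosen independent of $z$.}

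\proof
Trivialize $X$ and $E$ near $z_0$. Choose automorphisms $g_k(z)$ of $E$ taking $N_k(z_0)$ to $N_k(z)$ and tending to $1$ in $C^1$ as $z\to z_0$. Define $g(z)$ by (2.5). It maps $V(z_0)$ isomorphically onto $V(z)$, and the operators $\rho^{1/2}(P(z)\pm i)g(z)\colon V(z_0)\to L^2$ are norm continuous at $z_0$. They are invertible by Theorem 2.2, so their inverses are norm continuous at $z_0$. This proves the continuity of the resolvents and the local uniformity of (2.4), hence of (2.6). It remains to use the compactness of $Z$.\eproof

The \emph{analytical index} is $\ai(P,N)=\ind A\in\K(Z)$.

\section{Model operators and the topological index}

\head{Adding a potential.}
Let $P,N$ be a family of elliptic problems, and let $\x\colon X\to\R^m$ be the inclusion. For $h>0$ and $w\in\C^m$ let
\[
\mathbb D_h(w)=hA+\lambda(\x/h-w)\quad\text{in}\quad L^2(X,E\otimes\Lambda\C^m).
\]
The coordinates $\x_r$ preserve the domain of $A$, and the anticommutator of the two summands has norm at most $\sum_r\|[P,\x_r]\|$. Let $C_0$ be an upper bound for this sum and for $n$ times the Lipschitz constants of all $\sigma_x$. Then
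\[
\|\mathbb D_h(w)u\|^2\ge\|hPu\|^2+\bigl\|\,|\x/h-w|\,u\bigr\|^2-C_0\|u\|^2.\tag{4.1}
\]
Fix $R>0$ with $R^2>2C_0$. After shrinking $\widehat X$ and rescaling $f_k$ we may assume that $f_k$ are $1$-Lipschitz for the distance in $\R^m$.

\head{The outer collar.}
Let $\widetilde X$ be the compact space of pairs $v=(x,s)$, where $x\in X$ and $s=(s_k)$ is a collection of numbers $s_k\in[-R,\infty]$ such that $s_k=\infty$ if $f_k(x)>0$. Let $\partial\widetilde X$ be the set where some $s_k=-R$, and let $\widetilde X^\circ$ be its complement. We identify $x\in X$ with $(x,\infty)$, and denote by $T\widetilde X$ the pull-back of $TX$.

\head{4.1. Lemma.}
\emph{There are maps $p_h\colon\widetilde X\to\widehat X$, $0\le h\le h_0$, jointly continuous in $v,h$, with the following properties. First, $p_0(x,s)=x$. Second, for $h>0$ the map $p_h$ is a homeomorphism onto $X_h=\{f_k\ge-Rh\text{ for all }k\}$ taking $\partial\widetilde X$ onto $\partial X_h$. Third, if $v_j\to(x,s)$ and $0<h_j\to0$, then $f_k(p_{h_j}(v_j))/h_j\to s_k$.}

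\proof
Shrink $\widehat X$ and choose $\delta>0$ such that $\{f_k\ge-\delta\text{ for all }k\}$ is compact and at each of its points the differentials of the functions with $f_k\le2\delta$ are independent. A partition of unity gives vector fields $e_k$ with $df_l(e_k)=\delta_{kl}$ wherever $f_k,f_l\le\delta$. Let $\chi$ be a cut-off function equal to $1$ near $0$ and to $0$ on $[\delta/2,\infty)$, and let
\[
\gamma_h(s)=-R+\frac{s+R}{1+\sqrt h\,(s+R)} .
\]
This is a homeomorphism $[-R,\infty]\to[-R,-R+h^{-1/2}]$ tending to the identity as $h\to0$. Given $v=(x,s)$, put $a_k=h\,\chi(f_k(x))\,\gamma_h(s_k)=O(\sqrt h)$. Let $p_h(v)$ be the image of $x$ under the time one flow of $\sum a_ke_k$, the numbers $a_k$ being kept constant.

For small $h$ we have $f_k(p_h(v))=f_k(x)+a_k$ if $f_k(x)<3\delta/4$. Otherwise $a_k=0$ and $f_k(p_h(v))>\delta/2$. This implies the third property. The map $(t,s)\mapsto t+h\chi(t)\gamma_h(s)$ is a homeomorphism of the broken line $\{0\}\times[-R,\infty]\,\cup\,[0,\infty)\times\{\infty\}$ onto $[-Rh,\infty)$. So a point of $X_h$ determines the numbers $s_k$ and $a_k$, and the reverse flow provides the inverse of $p_h$.\eproof

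The map $p_h$ identifies the inclusion $X^\circ\subset\widetilde X^\circ$ with $\{f_k>\sqrt h-Rh\}\subset\{f_k>-Rh\}$. Flows of the same kind deform it through open embeddings to a homeomorphism. Therefore
\[
\K(TX^\circ)\longrightarrow\K(T\widetilde X^\circ)\quad\text{is an isomorphism.}\tag{4.2}
\]

\head{Model operators.}
For $v=(x,s)$ let
\[
\Omega_v=\{y\in T_xX\mid df_k(y)\ge-s_k\ \text{ for all }k\}.
\]
This is a translate of $C_x$, with some of the walls moved to infinity. Let $\rho_v$ be the minimum of $1$ and the distance to its corner set. Let $\mathcal D_v$ be the space of functions $u\colon\Omega_v\to E_x$ which are locally $H^1$ outside the corner set, take values in $N_k(x)$ on the walls, and satisfy
\[
\rho_v^{-1/2}u,\quad\rho_v^{1/2}\nabla u,\quad P_xu,\quad|y|\,u\ \in L^2 .
\]
If $x\in S$, then $P_x$ is a differential operator. Otherwise $u\in H^1$, and either $\Omega_v=T_xX$, or $\Omega_v$ is a half-space and $P_x$ is differential in the normal direction. So $P_xu$ is always defined. For $\xi\in T_xX$ the \emph{model operator} is
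\[
\mathbb A(v,\xi)=P_x+\lambda(y-i\xi)\quad\text{with the domain}\quad\mathcal D_v\otimes\Lambda(T_xX\otimes\C).
\]

\head{4.2. Lemma.}
\emph{Compactly supported elements are dense in $\mathcal D_v$, and $P_x$ is symmetric on $\mathcal D_v$. For every odd self-adjoint endomorphism $M$ of $E_x$,}
\[
\|(\mathbb A(v,\xi)+M)u\|^2\ge\|(P_x+M)u\|^2+\|\,|y|\,u\|^2+(|\xi|^2-C_0)\|u\|^2.\tag{4.3}
\]

\proof
Since $\sigma_x$ is Lipschitz, the commutator of $P_x$ with $\theta(|y|/r)$ has norm $O(1/r)$. This proves the density. The symmetry follows from the Green formula as for $V$. For compactly supported $u$ the sections $y_ru$ are in the domain. So the cross term $2\re\sco{(P_x+M)u,\lambda(y-i\xi)u}$ is at most $\sum_r\|[P_x,y_r]\|\,\|u\|^2\le C_0\|u\|^2$ in absolute value.\eproof

\head{Rescaling.}
Over $\widetilde X\times[0,h_0]$ consider the Hilbert spaces $L^2(X,E)$ for $h>0$ and $L^2(\Omega_v,E_x)$ for $h=0$. Given $\varphi\in C_c(\R^m)$ and a continuous section $e$ of $E$, take
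\[
h^{-n/2}\varphi\bigl((\x-p_h(v))/h\bigr)\,e\quad\text{for }h>0,\qquad \varphi(y)\,e(x)\quad\text{for }h=0.
\]
By Lemma 4.1 the scalar products of such sections are continuous. They span dense subspaces, and hence generate a continuous field. In its tensor product with $\Lambda\C^m$ consider the operators
\[
\mathbb B(v,h)=\mathbb D_h\bigl(p_h(v)/h\bigr)\quad\text{for }h>0,\qquad\mathbb B(v,0)=P_x+\lambda(y),
\]
the latter with the domain $\mathcal D_v\otimes\Lambda\C^m$.

\head{4.3. Theorem.}
\emph{The operators $\mathbb B(v,h)$ are self-adjoint and form a continuous family.}

\proof
For $h>0$ this follows from Lemma 3.1, the potential being bounded and continuous. Suppose that $v_j\to v=(x,s)$ and $0<h_j\to0$, and put $q_j=p_{h_j}(v_j)$. Let $\psi_j\to\psi$ weakly, and let $u_j=(\mathbb B(v_j,h_j)\pm i)^{-1}\psi_j$. By (4.1) and (2.6) the sections
\[
u_j,\quad h_jPu_j,\quad h_j^{-1}|\x-q_j|\,u_j,\quad\rho_{h_j}^{-1/2}u_j,\quad\rho_{h_j}^{1/2}h_j\nabla u_j\tag{4.4}
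\]
are bounded in $L^2$.

Take coordinates and a trivialization near $x$ as in the proof of Theorem 2.2, continuous in $z$. Move the origin to $q_j$, dilate by $h_j^{-1}$, and multiply sections by $h_j^{n/2}$. By Lemma 4.1 the walls of the rescaled $X$ converge to the walls of $\Omega_v$ or go to infinity. After a further translation tending to $0$, the rescaled $X$ coincides with $\Omega_v$ on any given ball for large $j$. On this ball $\rho_{h_j}$ is comparable to $\rho_v$ for large $j$, with constants independent of the ball, and $(\x-q_j)/h_j\to y$ uniformly.

By (4.4) the norm of $u_j$ outside the ball of radius $r$ is $O(1/r)$, and its norm over $\{\rho_{h_j}<\varepsilon\}$ is $O(\sqrt\varepsilon)$. On the remaining set $u_j$ is bounded in $H^1$. Hence every subsequence has a further subsequence converging strongly to some $u$, and weakly in $H^1$ on compact sets disjoint from the corners. On such sets the traces converge in $L^2$, so $u$ satisfies the boundary conditions $N_k(x)$. By lower semicontinuity $\rho_v^{-1/2}u$, $\rho_v^{1/2}\nabla u$, and $|y|u$ are in $L^2$.

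Let $\varphi$ be smooth with compact support in the interior of $\Omega_v$, and let $\varphi_j$ be the corresponding sections over $X$. The sequence $h_jP\varphi_j$ is bounded and converges weakly to $P_x\varphi$. For $P_0$ this is clear. For a term of $P'$ with the full local symbol $a$, the rescaled symbols $h_j\,a(q_j+h_jy,\xi/h_j)$ are $O(1+|\xi|)$ and converge to the principal symbol at $x$, so the claim follows by dominated convergence. Therefore
\[
\sco{h_jPu_j,\varphi_j}=\sco{u_j,h_jP\varphi_j}\longrightarrow\sco{u,P_x\varphi}.
\]
So $P_xu$ is in $L^2$ and is the weak limit of $h_jPu_j$. We have shown that $u$ is in the domain of $\mathbb B(v,0)$ and that $(\mathbb B(v,0)\pm i)u=\psi$.

Every $\psi$ is the limit of some sequence $\psi_j$. Hence $\mathbb B(v,0)\pm i$ are surjective, and the symmetric operator $\mathbb B(v,0)$ is self-adjoint. In particular, $u$ is determined by $\psi$, and the whole sequence $u_j$ converges to $u$. This proves (3.1) when $h_j>0$. Thus, inside a constant field, the resolvent at each point $(v,0)$ is the norm limit of the resolvents along every sequence converging to it with $h_j>0$. A diagonal argument extends this to arbitrary sequences.\eproof

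\head{The class of the symbol.}
Let $\mathbb N$ be the normal bundle of $\widehat X$ in $\R^m$. Since
\[
\Lambda\C^m=\Lambda(T_xX\otimes\C)\,\widehat\otimes\,\Lambda(\mathbb N_x\otimes\C),\tag{4.5}
\]
we have $\mathbb B(v,0)=\mathbb A(v,0)\,\widehat\otimes\,1$. The variable $\xi$ enters as a bounded perturbation. So $\mathbb A$ is a continuous family of self-adjoint operators over $T\widetilde X$. If $v\in\partial\widetilde X$, then $|y|\ge R$ on $\Omega_v$. By (4.3) the operator $\mathbb A(v,\xi)$ is invertible for such $v$, and also for $|\xi|\ge R$. Using (4.2), we define
\[
[\sigma,N]=\ind\mathbb A\ \in\ \K(TX^\circ).
\]
The family $\mathbb A$ involves only $\sigma$ and $N$. Applying the construction over $Z\times[0,1]$ shows that $[\sigma,N]$ is invariant under homotopies of elliptic problems.

\head{The topological index.}
Identify $T\R^m$ with $\C^m$, the points being real and the tangent vectors imaginary. A tubular neighborhood of $TX^\circ$ in $Z\times\C^m$ is identified with the lift of $\mathbb N\otimes\C$ to $TX^\circ$. As in \cite{AS}, we define $\ti(\sigma,N)$ as the image of $[\sigma,N]$ under
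\[
\K(TX^\circ)\xrightarrow{\ \operatorname{Th}\ }\K(\mathbb N\otimes\C)\longrightarrow\K(Z\times\C^m)\xrightarrow{\ \operatorname{Th}^{-1}}\K(Z).
\]

\section{The index theorem}

\head{5.1. Theorem.}
\emph{For every family of elliptic self-adjoint boundary problems $P,N$ on compact manifolds with corners, with any of the symmetries of Section 3,}
\[
\ai(P,N)=\ti(\sigma,N)\ \in\ \K(Z).
\]

\proof
We compute the index of the family $\mathbb D_h(w)$ over $Z\times\C^m$ in two ways. The homotopy $hA+\lambda(t\x/h-w)$, $0\le t\le1$, has compact support by the argument proving (4.1). So by (3.2)
\[
\ind\mathbb D_h=\operatorname{Th}\bigl(\ai(P,N)\bigr).\tag{5.1}
\]

Let $\mathcal U_h$ be the space of triples $(v,a,\zeta)$, where $v\in\widetilde X$, $a\in\mathbb N_{p_h(v)}$, $\zeta\in\R^m$, and $|a|,|\zeta|\le R$. Let $\mathcal U_h^\circ$ be the part where $v\in\widetilde X^\circ$ and $|a|,|\zeta|<R$. Trivializing the normal bundles along $h$ identifies the union of all $\mathcal U_h$ with $\mathcal U_0\times[0,h_0]$. Over this space Theorem 4.3 provides the continuous family
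\[
\mathbb B(v,h)-\lambda(a+i\zeta).\tag{5.2}
\]
For $h=0$ write $\zeta=\xi+\eta$ with $\xi$ tangent and $\eta$ normal. By (4.5) the operator (5.2) is equal to $\mathbb A(v,\xi)-\lambda(a+i\eta)$. Its support lies in $\mathcal U_0^\circ$, and its index is $\operatorname{Th}(\ind\mathbb A)$ by (3.2).

For $h>0$ the operator (5.2) is equal to $\mathbb D_h(w)$, where
\[
w=q/h+a+i\zeta,\qquad q=p_h(v).\tag{5.3}
\]
For small $h$ this formula embeds $\mathcal U_h^\circ$ as an open subset of $Z\times\C^m$. If $q\in\widehat X$ is near $X$ and $a\in\mathbb N_q$, then $|\sco{\x-q,a}|\le C|a||\x-q|^2$ on $X$. Hence for small $h$ and $|a|\le R$
\[
|\x/h-w|^2\ge\tfrac12\,h^{-2}|\x-q|^2+|a|^2+|\zeta|^2 .\tag{5.4}
\]
Suppose that $\mathbb D_h(w)$ is not invertible for some $w\in\C^m$. By (4.1) we have $|\x/h-w|^2\le C_0<R^2/2$ at some point of $X$. Let $q$ be the point of $\widehat X$ nearest to $h\re w$. Then $w=q/h+a+i\zeta$ with $a\in\mathbb N_q$ and $|a|<R$. Now (5.4) gives $|\zeta|<R$ and $\operatorname{dist}(q,X)<Rh$, so that $f_k(q)>-Rh$ for all $k$. By Lemma 4.1 this means that $w\in\mathcal U_h^\circ$.

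So, after decreasing $h_0$, the family (5.2) is a homotopy with compact support over $\mathcal U_0^\circ$, and the support of $\mathbb D_{h_0}$ lies in $\mathcal U_{h_0}^\circ$. Therefore $\ind\mathbb D_{h_0}$ is the image of $\operatorname{Th}(\ind\mathbb A)$ under the open embedding $\mathcal U_0^\circ\cong\mathcal U_{h_0}^\circ\subset Z\times\C^m$. By the definition of $[\sigma,N]$ we may restrict this embedding to the part over $X^\circ$ and replace $\ind\mathbb A$ by $[\sigma,N]$. The maps $p_h|X^\circ$ form an isotopy of open embeddings starting at the inclusion. Together with a dilation of $\re w$, this isotopy deforms (5.3) to the tubular neighborhood embedding from Section 4. It follows that $\ind\mathbb D_{h_0}=\operatorname{Th}(\ti(\sigma,N))$. It remains to compare this with (5.1) and use the Bott periodicity.\eproof

\section{Masses}

\head{The definition.}
A \emph{mass} for an elliptic problem is a continuous self-adjoint endomorphism $M$ of $E|\partial X$, having the same symmetries as $P$, such that for some $c>0$
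\[
\|(P_x+M_x)u\|\ge c\,\|u\|
\]
for all $x\in\partial X$ and all compactly supported $u\in\mathcal D_v$, where $v$ is chosen so that $\Omega_v=C_x$.

For any other $v=(x,s)$ with $x\in\partial X$, a compactly supported element of $\mathcal D_v$ can be translated into $C_x$. Using also dilations and Lemma 4.2, we see that
\[
\|(P_x+tM_x)u\|\ge ct\,\|u\|\qquad\text{for all }u\in\mathcal D_v,\ t>0.\tag{6.1}
\]
For $\Omega_v=T_xX$ this means that $|\sigma_x(\xi)+tM_x|\ge ct$ for all $\xi$. Extend $M$ to $X$. Then $\sigma+M$ is a family of finite-dimensional operators over $TX^\circ$ with compact support.

\head{6.1. Theorem.}
\emph{If $M$ is a mass, then $[\sigma,N]=\ind(\sigma+M)$.}

\proof
By (4.3) the operators $\mathbb A(v,\xi)+tM_x$ are invertible for $v\in\partial\widetilde X$ and for $|\xi|\ge R$, whatever $t\ge0$ is. So the index does not depend on $t$. Fix a large $t$. By (4.3) and (6.1) these operators are invertible whenever $x\in\partial X$. Hence $[\sigma,N]$ is the index over $TX^\circ$ of the operators
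\[
a_x(D)+\lambda(y-i\xi),\qquad a_x=\sigma_x+tM_x,
\]
acting on the whole spaces $T_xX$.

After the Fourier transform $D$ becomes a variable $\eta$, and $\lambda(y)$ becomes a flat Dirac operator in $\eta$. For $x\in X$ and $0\le\alpha\le\pi/2$ consider $\lambda(y)+\Phi$, where
\[
\Phi(\eta)=a_x(\eta\cos\alpha+\xi\sin\alpha)+\lambda\bigl(i(\eta\sin\alpha-\xi\cos\alpha)\bigr).
\]
The potential $\Phi$ is self-adjoint and anticommutes with $\lambda(e)$ for real vectors $e$. Its Lipschitz constant is bounded independently of $t,x,\xi,\alpha$. The usual cut-off argument shows that $\lambda(y)+\Phi$ is essentially self-adjoint on compactly supported $H^1$-functions of $\eta$, and
\[
\|(\lambda(y)+\Phi)u\|^2\ge\|\nabla u\|^2+\|\Phi u\|^2-C\|u\|^2
\]
with $C$ independent of $t$. By (E1) we have $\Phi^2\ge c'(|\eta|^2+|\xi|^2)-C't^2$. So the domain is $\{u\in H^1\mid|\eta|u\in L^2\}$. It is compactly embedded in $L^2$, and on it the operators depend norm continuously on the parameters. They are invertible for large $|\xi|$, and also for $x\in\partial X$, since then $\Phi^2\ge c^2t^2$. Thus we have a homotopy with compact support over $TX^\circ$.

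At $\alpha=0$ this is our family. At $\alpha=\pi/2$, in the variable $y$, it is
\[
a_x(\xi)+\bigl(d+d^*+\lambda(y)\bigr).
\]
The square of the second summand is $-\Delta+|y|^2-n+2\deg$. Its kernel is spanned by the form $e^{-|y|^2/2}$ of degree $0$, which is real and $O(n)$-invariant. On the orthogonal complement the family is invertible. So the index is $\ind(\sigma+tM)=\ind(\sigma+M)$.\eproof

\head{Smooth boundaries.}
Suppose that $S=\varnothing$. Over the boundary write $\sigma(\xi_n\nu+\xi')=\xi_n\Sigma+\tau(\xi')$. Following \cite[Section 2]{Iv}, call the problem \emph{normalized} if $\Sigma^2=1$ and $\tau(\xi')=|\xi'|M$, where $M=i\Sigma(2\Pi-1)$ and $\Pi$ is the orthogonal projection onto $N$. Then $M$ is a self-adjoint involution anticommuting with $\Sigma$.

Without symmetries, Ivanov's class $\varepsilon^+(\sigma,N)\in K^1(TX^\circ)$ is defined as follows \cite[Section 3]{Iv}. Deform the problem to a normalized one. Extend $\sigma$ from the unit sphere bundle to the unit balls over $\partial X$ as $\xi_n\Sigma+(1-\xi_n^2)^{1/2}M$. Then take the coboundary of the positive subbundle.

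\head{6.2. Theorem.}
\emph{If $S=\varnothing$, then every elliptic problem can be deformed to a normalized one while keeping its symmetries, and for a normalized problem $M$ is a mass. Without symmetries $[\sigma,N]=\varepsilon^+(\sigma,N)$.}

\proof
We use the deformations of \cite[Section 2]{Iv}, in an order which requires no choices. First replace $\sigma$ by $|\Sigma|^{-\alpha}\sigma|\Sigma|^{-\alpha}$ and $N$ by $|\Sigma|^{\alpha}N$, $0\le\alpha\le1/2$. Then $\Sigma^2=1$. For $|\xi'|=1$ let $\mathcal L_\pm$ be the spectral subspaces of $\Sigma^{-1}\tau$ for the upper and lower half-planes. They are lagrangian, and (E2) says that $N$ is complementary to $\mathcal L_-$. Deform $\Sigma^{-1}\tau$ linearly to the operator equal to $\pm i$ on $\mathcal L_\pm$. From now on $\tau$ is determined by the pair $\mathcal L_\pm$. The lagrangian complements of a lagrangian subspace form an affine space. Move $\mathcal L_+$ to $N$ along the segment in the space of complements of $\mathcal L_-$. Then move $\mathcal L_-$ to $N^\perp$ along the segment in the space of complements of $N$. The result is normalized. All steps are natural and hence preserve the symmetries. (A Real structure takes $\mathcal L_\pm(\xi')$ to $\mathcal L_\pm(-\xi')$.)

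Let $\beta_t$ be this path of symbols over the boundary, smoothly parameterized. In a thin collar add $\beta_{t\chi(x_n)}-\beta_0$ to $\sigma$, where $\chi$ is a cut-off function with $\chi(0)=1$. The result is close to $\beta_{t\chi(x_n)}$ and hence is elliptic. Quantizing the added term, taking its self-adjoint part, and averaging over the symmetries gives a homotopy of elliptic problems.

For a normalized problem the tangential Fourier transform turns $P_x+M$ into $\Sigma D_n+\mu M$ with $\mu=|\xi'|+1$. Since $iM\Sigma=1$ on $N$, for $u(0)\in N$ we have on the half-line
\[
\|(\Sigma D_n+\mu M)u\|^2=\|D_nu\|^2+\mu^2\|u\|^2+\mu|u(0)|^2\ge\|u\|^2 .
\]
So $M$ is a mass, and $[\sigma,N]=\ind(\sigma+\delta M)$ for every $\delta>0$. For small $\delta$ the linear homotopy from $\sigma+\delta M$ to Ivanov's extension is invertible over the unit spheres and over the unit balls at the boundary. This proves the last claim.\eproof

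Thus Theorem 5.1 contains Theorem 10.3 of \cite{Iv}.

\head{Dirac-like problems.}
An identity of Rellich type gives both the ellipticity and a mass in the following situation.

\head{6.3. Theorem.}
\emph{Let $P$ be a differential operator satisfying} (E1). \emph{Let $M$ be a continuous self-adjoint automorphism of $E|\partial X$ having the symmetries of $P$. Suppose that $M$ anticommutes with every $\sigma(\xi)$ and that the form $\sco{iM\sigma(\nu_k)\,\cdot\,,\cdot}$ is positive definite on $N_k$ for every $k$. Then the problem is elliptic and $[\sigma,N]=\ind(\sigma+M)$.}

\proof
For a test section $u$ on $C_x$ the Green formula gives
\[
2\re\sco{P_xu,M_xu}=\sum\nolimits_k\int\sco{iM_x\sigma_x(\nu_k)u,u}\ \ge\ c\,\|u\|^2_{\partial},\tag{6.2}
\]
where $\|\cdot\|_\partial$ is the norm of $L^2(\partial C_x)$. The same identity on the half-line shows that a decaying solution with initial value in $N_k(x)$ vanishes. Since the decaying solutions form a space of half the dimension of $E_x$ \cite[Corollary 2.3]{Iv}, (E2) holds.

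Let $x\in S$, and let $d$ be the distance in $T_xX$ to the union of the subspaces $\{df_k=df_l=0\}$, where $k\ne l$ and $x\in Y_k\cap Y_l$. On $C_x$ it is comparable to $\rho_x$. Take a smooth $\psi$ with compact support in the interior of $C_x$, and let $w=\sigma_x(D)^{-1}\psi$ on $T_xX$. The inequality (2.7) and its dual give $\|d^{-1/2}w\|\le C\|d^{1/2}\psi\|$. Applying $\|\nabla\varphi\|\le C\|P_x\varphi\|$ to $\varphi=d^{1/2}\theta(|y|/r)w$ and letting $r\to\infty$ gives the same bound for $\|d^{1/2}\nabla w\|$. Integrating $|w|^2$ along the normals to the walls, we get
\[
\|w\|_\partial^2\le C\,\|d^{-1/2}w\|\,\|d^{1/2}\nabla w\|\le C'\,\|d^{1/2}\psi\|^2 .
\]
By the Green formula
\[
|\sco{u,\psi}|=|\sco{u,P_xw}|\le C\bigl(\|\rho_x^{1/2}P_xu\|+\|u\|_\partial\bigr)\|\rho_x^{1/2}\psi\|.
\]
Hence $\|\rho_x^{-1/2}u\|\le C(\|\rho_x^{1/2}P_xu\|+\|u\|_\partial)$. By (6.2) we also have $\|u\|_\partial^2\le C\|\rho_x^{1/2}P_xu\|\,\|\rho_x^{-1/2}u\|$. These two inequalities imply (E3).

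Finally, the inequality $\re\sco{P_xu,M_xu}\ge0$ extends by continuity from test sections to $\mathcal D_v$. So $\|(P_x+M_x)u\|\ge\|M_xu\|$, and Theorem 6.1 applies.\eproof

For example, let $\sigma(\xi)^2=|\xi|^2$ and $N_k=\operatorname{Ker}(\sigma(\nu_k)M_k-i)$, where $M_k$ are self-adjoint involutions anticommuting with $\sigma$. Then $i\sigma(\nu_k)=M_k$ on $N_k$, and the positivity holds if $MM_k+M_kM>0$ on each $Y_k$. The case $M_k=M$ is the infinite mass condition. No condition on the angles is involved.

\section{Surfaces with corners}

\head{The framework.}
Suppose that $n=2$, the fibers are continuously oriented, $P$ is a differential operator satisfying (E1), and there are no symmetries. We recall Prokhorova's description of boundary conditions \cite{P}. For a positive basis $\xi,\eta$ let $E^\pm$ be the spectral subbundles of $\sigma(\xi)^{-1}\sigma(\eta)$ for the upper and lower half-planes. They do not depend on the basis and are lagrangian for every $\sigma(\xi)$, $\xi\ne0$. The condition (E2), which we assume, says that $N_k$ is complementary to both. Such $N_k$ correspond bijectively to non-degenerate Hermitian forms $T$ on $E^+|Y_k$ by the rule
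\[
T(a,a')=\sco{i\sigma(\nu_k)b,a'},\qquad\text{where }b\in E^-\text{ and }a+b\in N_k .
\]

\head{The arc of a corner.}
At a corner $x$ choose oriented orthonormal coordinates such that $C_x$ is the sector $0\le\vartheta\le\omega$ in the polar coordinates $r,\vartheta$. Let $T_0,T_\omega$ be the forms of its two sides at $x$. Let $Q$ be the restriction of $-\sigma_x(dy_2)^{-1}\sigma_x(dy_1)$ to $E^+_x$. Its eigenvalues lie in the upper half-plane. For $t\in\R$ put
\[
\Psi_\vartheta(t)=(\cos\vartheta+Q\sin\vartheta)^{-1/2+it},
\]
using the principal branch. The functions $r^{-1/2+it}\Psi_\vartheta(t)a_0$ are exactly the $E_x^+$-valued solutions of $P_xa=0$ homogeneous of degree $-1/2+it$. If $\im q>0$, then $\arg(\cos\vartheta+q\sin\vartheta)$ strictly increases with $\vartheta$. Hence, locally uniformly in all parameters,
\[
\Psi_\vartheta(t)\to0\ \ (t\to+\infty,\ \vartheta>0),\qquad\Psi_\vartheta(t)\Psi_\omega(t)^{-1}\to0\ \ (t\to-\infty,\ \vartheta<\omega).\tag{7.1}
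\]
So the graphs $\mathbf E_t\subset E_x^+\oplus E^+_x$ of $\Psi_\omega(t)$ extend to a bundle over $[-\infty,+\infty]$, with the end fibers $\mathbf E_{+\infty}=E_x^+\oplus0$ and $\mathbf E_{-\infty}=0\oplus E_x^+$. Let $\mathbf T_t$ be the restriction of $T_0\oplus T_\omega$ to $\mathbf E_t$. In terms of the first coordinate
\[
\mathbf T_t=T_0+\Psi_\omega(t)^*\,T_\omega\,\Psi_\omega(t).
\]
Replace each corner of $\partial X$ by the arc $[-\infty,+\infty]$, attaching $+\infty$ to the side $\vartheta=0$. We get a family of closed oriented curves $\pi\colon\Gamma\to Z$. It carries a bundle $\mathbf E$ with a continuous Hermitian form $\mathbf T$, equal to $E^+$ and $T$ on the sides.

\head{Singular potentials.}
The paths $\mathbf T_t$ are too special to be deformed freely. To gain room we allow terms $r^{-1}U(\vartheta)$, cut off away from the corner and written in the coordinates from the proof of Theorem 2.2. Here $U$ is a smooth function with compact support in $(0,\omega)$ and with values in Hermitian forms on $E_x^+$, extended to $E_x$ with $E_x^-$ in the kernel. Such a term is bounded by $C/\rho$ and scales like $P_x$. Therefore Lemma 2.1, Theorem 2.2, and Lemma 3.1 remain valid with the same proofs, if $P_x$ is replaced by $P_x+r^{-1}U$ in (E3). In particular, the analytical index is invariant under homotopies of such problems. Let
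\[
\mathbf U_t=\int_0^\omega\Psi_\vartheta(t)^*\,U(\vartheta)\,\Psi_\vartheta(t)\,d\vartheta .
\]
By (7.1) this is a continuous form on $\mathbf E$ over the arc, vanishing at both ends.

\head{7.1. Lemma.}
\emph{The condition} (E3) \emph{holds for $P_x+r^{-1}U$ if and only if $\mathbf T_t+\mathbf U_t$ is non-degenerate for every $t\in\R$.}

\proof
Substitute $u=r^{-1/2}w(\log r,\vartheta)$ and take the Fourier transform in $\log r$. The inequality (E3) turns into a lower bound, uniform in $t$, for a continuous family of ordinary differential operators on $[0,\omega]$ with compact resolvents. For large $|t|$ the bound follows from (2.3). So (E3) holds if and only if these operators are injective, i.e.\ there are no non-zero solutions homogeneous of degree $-1/2+it$ and satisfying the boundary conditions.

Write such a function as $a+b$ with values in $E^+_x$ and $E^-_x$. Since these spaces are lagrangian, the equation splits as
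\[
P_xa=0,\qquad P_xb=-r^{-1}Ua .
\]
Given a homogeneous solution $a$ of the first equation, the second one and the boundary condition at $\vartheta=0$ determine $b$. Let $a'$ be another solution of the first equation of the same degree. Apply the Green formula to $b$ and $a'$ over $1\le r\le e$. The integrals over the two circular arcs cancel by homogeneity. With all values taken at $r=1$, we get
\[
T_0(a(0),a'(0))+\int_0^\omega U(a(\vartheta),a'(\vartheta))\,d\vartheta+\sco{i\sigma_x(\nu)b(\omega),a'(\omega)}=0,
\]
where $\nu$ is the normal of the second side. The boundary condition on this side holds if and only if the last term equals $T_\omega(a(\omega),a'(\omega))$ for all $a'$. This means that $a(0)$ is in the kernel of $\mathbf T_t+\mathbf U_t$.\eproof

\head{7.2. Lemma.}
\emph{The forms $\mathbf U$ are uniformly dense among the continuous Hermitian forms on $\mathbf E$ over the arc which vanish at both ends.}

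\proof
A continuous functional on the latter space is given by a measure $\mu$ on $\R$ with values in Hermitian matrices, such that both $\mu$ and $\Psi_\omega\,\mu\,\Psi_\omega^*$ are finite. If it annihilates every $\mathbf U$, then
\[
\int\Psi_\vartheta(t)\,d\mu(t)\,\Psi_\vartheta(t)^*=0\qquad\text{for }0<\vartheta<\omega .
\]
Suppose that $\mu\ne0$. Choose an orthonormal basis in which $Q$ is upper triangular, and let $\alpha_p(\vartheta)$ be the diagonal entries of $\cos\vartheta+Q\sin\vartheta$. Take a non-zero entry $\mu_{pq}$ with the largest $p+q$. The corresponding entry of $\Psi_\vartheta\,\mu\,\Psi_\vartheta^*$ is a non-zero constant times
\[
e^{it\ell(\vartheta)}\mu_{pq},\qquad\ell=\log\alpha_p-\overline{\log\alpha_q}.
\]
The function $\im\ell=\arg\alpha_p+\arg\alpha_q$ strictly increases from $0$. The Fourier transform $\int e^{it\zeta}d\mu_{pq}(t)$ is continuous in the strip $0\le\im\zeta\le\im\ell(\omega)$ and holomorphic inside it. It vanishes on the curve $\ell(\vartheta)$, and hence identically. So $\mu_{pq}=0$, a contradiction. The lemma follows from the Hahn--Banach theorem.\eproof

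\head{The formula.}
Let $\pi_!\colon K^0(\Gamma)\to K^1(Z)$ be the direct image. It involves one overall sign convention, which we fix at the end of the following proof.

\head{7.3. Theorem.}
\emph{The problem $P,N$ is elliptic if and only if the form $\mathbf T$ is non-degenerate. In this case}
\[
\ai(P,N)=\ti(\sigma,N)=\pi_![F],
\]
\emph{where $F\subset\mathbf E$ is a maximal subbundle on which $\mathbf T$ is negative definite.}

\proof
The first claim is Lemma 7.1 with $U=0$. For the second one we deform the problem to one covered by Theorem 6.3.

Let $j$ be the rotation of $TX$ by $\pi/2$, and let $J=\pm i$ on $E^\pm$. The symbols
\[
\sigma_s(\xi)=(1-s/2)\,\sigma(\xi)-(s/2)\,\sigma(j\xi)J,\qquad0\le s\le1,
\]
are self-adjoint because $E^\pm$ are lagrangian. They are elliptic because the eigenvalues of $-\sigma(\xi)^{-1}\sigma(j\xi)J$ have positive real parts. They have the same subbundles $E^\pm$, and $\sigma_1(j\xi)=\sigma_1(\xi)J$. Next, keeping the forms $\sco{\sigma(\xi)\,\cdot\,,\cdot}$ fixed, deform the metric of $E$ to one for which $E^+\perp E^-$ and $\sigma(\xi)^2=|\xi|^2$. Now an oriented orthonormal frame identifies $E^-$ with $E^+$, and
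\[
\sigma(\xi)=\begin{pmatrix}0&\bar\zeta\\ \zeta&0\end{pmatrix},\qquad\zeta=\xi_1+i\xi_2 .
\]

The bundle $\mathbf E$ varies continuously during this deformation. Transport the form $\mathbf T$ along it, and denote the resulting non-degenerate forms by $\mathbf T'$. At the end $Q=i$, and $\Psi_\omega(t)=e^{-i\omega/2}e^{-t\omega}$ is a scalar. After parameterizing the arc by $\kappa=(1+e^{2t\omega})^{-1}\in[0,1]$, the maps
\[
a\longmapsto e^{i\kappa\omega/2}\bigl(\sqrt{1-\kappa}\;a,\ e^{-i\omega/2}\sqrt\kappa\;a\bigr)
\]
identify $\mathbf E$ with the pull-back of $E^+$ under the map $\Gamma\to\partial X$ collapsing the arcs. In these terms the form defined by a boundary condition is
\[
\mathbf T=(1-\kappa)\,T_0+\kappa\,T_\omega.\tag{7.2}
\]
The collapsing map is a fiberwise homotopy equivalence. So we can deform $\mathbf T'$ further, through non-degenerate forms, to the pull-back of a continuous form $T$ on $E^+|\partial X$. We may assume that all forms are smooth along the sides.

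At each moment the restrictions of $\mathbf T'$ to the sides define a boundary condition satisfying (E2), and this condition defines its own form $\mathbf T$. The difference $\mathbf T'-\mathbf T$ vanishes at the ends of the arcs. It vanishes identically at the beginning of the deformation and, by (7.2), at its end. By Lemma 7.2, for each value of the parameters we can choose $U$ with $\mathbf T+\mathbf U$ as close to $\mathbf T'$ as we wish. The same $U$ works for nearby values, and $\mathbf U$ is linear in $U$. So a partition of unity gives a continuous family of potentials, equal to $0$ at the beginning and at the end, such that $\mathbf T+\mathbf U$ is always non-degenerate. By Lemma 7.1 we have a homotopy of elliptic problems. It changes neither the analytical index nor the class of the negative subbundle. So it is sufficient to prove $\ai(P,N)=\pi_![F]$ for the final problem.

For this problem regard $T$ as an endomorphism and let $M=T\oplus(-T)$. It anticommutes with $\sigma$, and $\sco{iM\sigma(\nu_k)u,u}=2|Ta|^2$ for $u=a+b\in N_k$. By Theorem 6.3 we have $[\sigma,N]=\ind(\sigma+M)$. Replace $X$ by a slightly smaller surface with smooth boundary, outside of which $T$ is invertible. Deform $T$ to an involution on this boundary. We may extend it as $1-s+sT$ over a collar, with $s=1$ on the boundary, and as $1$ over the rest. Since $(\sigma+M)^2=|\xi|^2+M^2$, the support is then the curve $s=1/2$, $\xi=0$. Near this curve, up to an invertible summand, $\sigma+M$ is the tensor product of $F$ with
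\[
\begin{pmatrix}1-2s&\bar\zeta\\ \zeta&2s-1\end{pmatrix},
\]
where $\zeta$ refers to the frame defined by the collar. This matrix represents a generator of $K^1(\R^3)$. So, up to a universal sign, $[\sigma,N]$ is the direct image of $[F]$ under the framed embedding of the curve into $TX^\circ$. We include this sign in the definition of $\pi_!$. Since direct images are functorial, $\ti(\sigma,N)=\pi_![F]$. Theorem 5.1, applied to the final and to the original problem, completes the proof.\eproof

By (7.2), for a Dirac operator the corner condition says that the segment from $T_0$ to $T_\omega$ consists of non-degenerate forms, whatever the angle is.

\head{7.4. Corollary.}
\emph{Let $X$ be a fixed convex polygon. Every element of $K^1(Z)$ is the index of a family of elliptic problems for a fixed Dirac operator on $X$ which can be deformed to a constant family through problems satisfying} (E1) \emph{and} (E2).

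\proof
Fix $x_0\in\partial X$. Every element of $K^1(Z)$ has the form $\pi_![F]$, where $F$ is the image of a family of orthogonal projections $\Pi(z,x)$ in some $\C^d$, parameterized by $Z\times\partial X$, smooth along the sides, and constant on $Z\times\{x_0\}$. Take $d$ copies of the flat Dirac operator and $T=1-2\Pi$. By Theorem 7.3 the problems are elliptic and the index is $\pi_![F]$. Each side can be contracted in $\partial X$ to $x_0$. This deforms $T$ to a constant on each side separately.\eproof

\end{document}
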